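# Local Computation of Vertex Covers and Matchings without Randomness

Claude

*Autonomous unpublished manuscript*

## Abstract

A local computation algorithm (LCA) answers queries about one fixed solution to a graph problem while probing only a small part of the graph. On graphs of maximum degree $\Delta$, randomized LCAs have been known since 2009 to approximate minimum vertex cover with $\mathrm{poly}(\Delta)$ probes. For deterministic LCAs, the best bound we are aware of for any constant approximation is $\Delta^{O(\log\Delta/\log\log\Delta)}$, obtained by simulating a distributed algorithm.

We show that randomness is unnecessary. We give a deterministic LCA for $(2+\varepsilon)$-approximate minimum vertex cover that makes
$$2^{\mathrm{poly}(1/\varepsilon)}\cdot\Delta^{O(1)}$$
probes per query in the worst case. The exponent of $\Delta$ is an absolute constant, and the bound is independent of the number of vertices $n$.

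We also obtain a deterministic LCA for $(1-\varepsilon)$-approximate maximum matching in general graphs that makes $\Delta^{O_\varepsilon(\log\log\Delta)}\log^* n$ probes.

## 1 Introduction

This paper concerns *local computation algorithms* [RTVX11, ARVX12] for minimum vertex cover and maximum matching. An LCA for vertex cover receives a vertex $v$, probes some adjacency lists, and reports whether $v$ is in the cover. It remembers nothing between queries, yet all its answers must describe the same cover. A randomized LCA achieves this through a random string shared by all queries. A deterministic LCA has only the graph.

**Background on LCAs for covers and matchings:** Parnas and Ron [PR07] observed that an $r$-round distributed algorithm can be simulated with $\Delta^{O(r)}$ probes. Applied to the algorithm of Bar-Yehuda, Censor-Hillel and Schwartzman [BCS17], this gives a deterministic $(2+\varepsilon)$-approximate vertex cover with $\Delta^{O(\log\Delta/\log\log\Delta)}$ probes for fixed $\varepsilon$. That approach cannot go further. The number of rounds is optimal [KMW16], and so is the number of probes among all non-adaptive LCAs [ABGS25].

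Building on Nguyen and Onak [NO08], Yoshida, Yamamoto and Ito [YYI09] made the dependence on $\Delta$ polynomial. Many more LCAs with polynomial dependence on $\Delta$ are now known for covers, matchings and independent sets [LRY15, KMNT20, Beh21, Gha22, CR26]. To the best of our knowledge, all of them are both adaptive and randomized. Adaptivity is necessary by [ABGS25], which leaves the other resource.

> **Open Problem 1.** Can a deterministic LCA approximate minimum vertex cover within a constant factor using $\mathrm{poly}(\Delta)$ probes?

### 1.1 Our Contributions

**Contribution 1: Vertex Cover.** We answer Open Problem 1 affirmatively, with ratio $2+\varepsilon$.

> **Theorem 1.** For every $\varepsilon\in(0,1)$, there is a deterministic LCA for $(2+\varepsilon)$-approximate minimum vertex cover that makes at most $2^{\mathrm{poly}(1/\varepsilon)}\cdot\Delta^{O(1)}$ probes per query. The exponent of $\Delta$ does not depend on $\varepsilon$.

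The guarantee is purely multiplicative and holds for every graph and every query. The algorithm is explicit, and its decisions depend on port numbers but not on vertex names. The exponent is large, and we have not tried to optimize it.

**Contribution 2: Matching.** For $(1-\varepsilon)$-approximate matching, the deterministic LCA of Even, Medina and Ron [EMR14] makes $2^{\Delta^{O(1/\varepsilon)}}(\log^* n)^{O(1/\varepsilon)}$ probes. One can instead simulate deterministic distributed algorithms. For a constant approximation these take about $\log^2\Delta$ rounds [Fis17], recently improved to about $\log^{3/2}\Delta$ [FDM26], and the round count becomes the exponent of $\Delta$. We reduce the exponent to $O_\varepsilon(\log\log\Delta)$.

> **Theorem 2.** For every $\varepsilon\in(0,1)$, there is a deterministic LCA for $(1-\varepsilon)$-approximate maximum matching in general graphs that makes at most $\Delta^{O_\varepsilon(\log\log\Delta)}\log^* n$ probes per query.

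### 1.2 Perspective: Covers vs Matchings

Theorem 2 falls short of a polynomial bound. The loss comes from a single step. The algorithm behind Theorem 1 also finds a large *fractional* matching with $\mathrm{poly}(\Delta)$ probes. To make it integral we use $O(\log\Delta)$ halving steps, each of which multiplies the cost by $O(\log\Delta)$.

> **Open Problem 2.** Can a deterministic LCA find a constant-approximate matching in a bipartite graph with known sides using $\mathrm{poly}(\Delta)$ probes?

By the reduction in Section 5.2, a positive answer would improve Theorem 2 to $\Delta^{O_\varepsilon(1)}\log^* n$.

### 1.3 Connections to Earlier Work

**Randomized LCAs:** We discard candidate neighbors by looking at their older and cheaper states before evaluating their recent ones. This idea appears in Kapralov, Mitrović, Norouzi-Fard and Tardos [KMNT20] and in Ghaffari [Gha22]. Recent LCAs for set cover [MRRS26] and bipartite matching [CR26] also simulate an iterative algorithm without collecting whole neighborhoods. Our contribution is a deterministic substitute for random sampling, together with an analysis of its errors.

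**Distributed algorithms and pseudorandomness:** Letting edge weights grow by a power of $\log\Delta$ per round comes from [BCS17]. Replacing a vertex by an expander on many copies is familiar from the zig-zag product [RVW02].

**Rounding and augmentation:** Section 5 adapts known tools to the probe model. These are Fischer's rounding [Fis17], the path orientations of Hańćkowiak, Karoński and Panconesi [HKP98], layered search for augmenting paths [McG05, EKMS12], and color-coding [AYZ95].

## 2 Our Techniques

This section is informal, and the proofs do not depend on it.

**Why sampling seems essential:** Consider the following process, for a parameter $K$. In round $t$, edge $uv$ demands weight proportional to $K^{t-F(u)-F(v)}$, where the *price* $F(v)$ grows with the weight that $v$ has collected. A vertex with large demand collects weight, its price rises, and its demand stops growing. After $\log_K\Delta+\mathrm{poly}(K)$ rounds, the nearly saturated vertices cover the edges.

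If each round multiplied the probe cost by $\mathrm{poly}(K)$, taking $K$ to be a small power of $\log\Delta$ would give $\mathrm{poly}(\Delta)$ probes. But computing a demand exactly requires the prices of $\Delta$ neighbors. A randomized algorithm samples them. A fixed sample can miss every neighbor that matters.

**Overview of Theorem 1:** We give each vertex a *cloud* of $\mathrm{poly}(\Delta)$ copies, one for each sample in a pairwise independent family. Each copy runs the process on its own sample. After each round the copies of a vertex average their loads along an expander of degree $\mathrm{poly}(K)$. A copy thus depends on few other copies, and we enumerate a whole cloud only at the top of the recursion.

Averaging keeps almost all copies close to the mean of their cloud, however the loads depend on the samples. The remaining copies mislead their neighbors, and some vertices may be misled entirely. We therefore bound the errors only in total. The fraction of inaccurate copies in a cloud is at most a tiny multiple of its mean load, so all errors can be charged to the total load and demand. This is also why the guarantee is multiplicative.

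Finally, a copy that sees too many candidates stops and gives itself artificial load. This enforces the probe bound in the worst case. We show that artificial load is a small part of the total.

**Overview of Theorem 2:** We split the fractional matching into equal strands and place them in numbered slots at each vertex. Merging slots in pairs produces paths and even cycles, on which we keep nearly every other strand. Repeating this yields a constant-approximate matching in bipartite graphs. A constant number of nested calls to this routine then finds enough short augmenting paths in a general graph.

## 3 Preliminaries

The input is a simple graph $G=(V,E)$ on $V=\{1,\dots,n\}$ with a known degree bound $\Delta\ge4$. The edges at each vertex are numbered by *ports*. A *probe* $(v,p)$ returns the neighbor at port $p$ and the port at the other end, or reports that there is none. A deterministic LCA keeps no state between queries, and only its probes are counted. Logarithms are base two unless indicated.

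We write $\mu=\mu(G)$ for the maximum matching size and $\nu=\nu(G)$ for the maximum value $|x|=\sum_e x_e$ of a fractional matching. Every vertex cover has size at least $\nu$, and $\nu\ge\mu$. Putting weight $1/\Delta$ on every edge shows that $|E|\le\Delta\nu$.

**Tools from prior work:** The first tool follows by taking a power of the Margulis–Gabber–Galil expander.

**Proposition 1** ([GG81]; see [HLW06, Section 8]). For every perfect square $N$ and every $\lambda\in(0,1/2)$, there is an explicit doubly stochastic $N\times N$ matrix $W$ with $\lambda^{-O(1)}$ nonzero entries per row such that $\|Wg\|_2\le\lambda\|g\|_2$ for every vector $g$ of mean zero.

The second tool is needed only for Theorem 2.

**Proposition 2** ([EMR14]). There is a deterministic LCA that properly colors the vertices with $O(\Delta^2)$ colors using $O(\Delta\log^* n+\Delta^3)$ probes per query.

## 4 A Deterministic LCA for Vertex Cover

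Section 4.1 builds the clouds and Section 4.2 states the algorithm. We count its probes in Section 4.3 and prove its approximation guarantee in Section 4.4.

Throughout this section, let
$$K=\max\left\{100,\ \lceil 13/\varepsilon\rceil,\ \lceil(\log\Delta)^{1/20}\rceil\right\}.$$
Let $D$ be the least power of two with $D\ge\Delta K^{21}$, and put
$$N=D^2,\qquad B=K^{10},\qquad T=\lceil\log_K D\rceil+3K^{16}.$$
Since $\log\Delta\le K^{20}$, we have $T\le K^{21}$, and hence $D\ge\Delta T$.

### 4.1 Sampling via Clouds

Identify $\{1,\dots,D\}$ with the field $\mathbb F$ of order $D$, so that ports are distinct field elements. The *cloud* of $v$ consists of the $N$ *copies* $(v,a,b)$ with $a,b\in\mathbb F$. We write $\mathbf E_v$ for the average over this cloud.

Let $e=uv$ have port $p$ at $u$ and port $q$ at $v$. For each $(a,h)\in\mathbb F^2$, create a *link over $e$* between $(u,a,h-ap)$ and $(v,a,h-aq)$. Its *rank* is $h$, read as an integer in $\{1,\dots,D\}$. Each copy of $v$ has exactly one link over each edge at $v$.

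For a set $\mathcal L$ of links, let $\mathcal L(c)$ be its links at copy $c$. The *density* of $\mathcal L$ at $v$ is $\mathbf E_v|\mathcal L(c)|$. We call $\mathcal L$ a *threshold set* if, for some numbers $\theta_e$, its links over $e$ are exactly those of rank at most $\theta_e$.

**Observation 3.** Suppose a threshold set $\mathcal L$ has density at most $m$ at $v$. Then $\mathbf E_v|\mathcal L(c)|^2\le m^2+m$. If a set $A$ contains a $\varphi$ fraction of the cloud of $v$, then
$$\mathbf E_v\big[|\mathcal L(c)|\cdot\mathbf 1_{c\in A}\big]\le\sqrt{\varphi(m^2+m)}.$$

*Proof.* The link of $(v,a,b)$ at port $q$ has rank $aq+b$. For a uniform copy these ranks are pairwise independent. So $|\mathcal L(c)|$ is a sum of pairwise independent indicators, and its variance is at most its mean. The second bound is Cauchy–Schwarz. ∎

The set $A$ may depend on the ranks in any way.

### 4.2 The Algorithm

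Let $W$ be the matrix of Proposition 1 with $\lambda=K^{-90}$, acting on each cloud separately. Define the price function
$$f(y)=K^{12}y+K^{22}\max\{0,\ y-1+1/K\}\qquad(y\ge0).$$
Its slope lies between $K^{12}$ and $2K^{22}$, and $f(1)\ge K^{21}\ge T$.

> **Algorithm 1.** Set $y_0(c)=0$ for every copy $c$. For $t=0,\dots,T-1$:
>
> 1. For $0\le s\le t$, let $\pi_{s,t}(c)=f\big((W^{t-s}y_s)(c)\big)$. A link between $c$ and $c'$ *passes test* $(s,t)$ if its rank is at most $K^{t-\pi_{s,t}(c)-\pi_{s,t}(c')}$. Let $P_{s,t}$ be the set of links that pass all the tests $(0,t),\dots,(s,t)$.
> 2. A copy $c$ is *crowded* in round $t$ if $|P_{s,t}(c)|>BK^{2(t-s)}$ for some $s\le t$.
> 3. If $y_t(c)\ge1$, set $z_t(c)=0$. Otherwise, set $z_t(c)=1/K$ if $c$ is crowded, and $z_t(c)=K^{-11}|P_{t,t}(c)|$ if it is not.
> 4. A link of $P_{t,t}$ *fires* if neither of its ends is crowded.
> 5. Set $y_{t+1}=W(y_t+z_t)$.
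>
> **Output.** Let $Y(v)=\mathbf E_v\,y_T$ and $S=\{v:Y(v)\ge1-1/K\}$. The set $C$ consists of $S$ and both endpoints of every edge not covered by $S$. The weight $x_e$ is $K^{-11}/N$ times the total number of firings of links over $e$.

We prove the following two lemmas.

**Lemma 4 (Probe complexity).** Membership of a vertex in $C$, and the weight $x_e$ of an edge, can each be computed with $\Delta^{O(1)}K^{O(K^{16})}$ probes.

**Lemma 5 (Correctness).** The set $C$ is a vertex cover of size at most $(2+13/K)\nu$. Moreover, $x/(1+1/K)$ is a fractional matching of value at least $\nu/3$.

*Proof of Theorem 1.* Lemma 5 gives the ratio, since $K\ge13/\varepsilon$. By the choice of $K$, we have $K^{16}\log K=O(\log\Delta+\varepsilon^{-17})$. Lemma 4 now gives the probe bound. ∎

### 4.3 Probe Complexity of Algorithm 1

*Proof of Lemma 4.* Let $g=K^{O(1)}$ bound the number of nonzero entries in a row of $W$. Let $Q_t$ be the worst-case cost of computing one value $y_t(c)$, so $Q_0=0$.

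To compute $z_t(c)$, first compute $y_t(c)$ and list the links at $c$ using $\Delta$ probes. This determines $P_{0,t}(c)$, because $\pi_{0,t}=0$. Then compute $P_{1,t}(c),P_{2,t}(c),\dots$ in order, stopping as soon as one of these sets shows that $c$ is crowded.

If we reach test $(t-k,t)$, we apply it to at most $BK^{2k+2}$ links. Each application needs at most $2g^k$ values of $y_{t-k}$. One value of $y_{t+1}$ needs $g$ values of $y_t+z_t$, so
$$Q_{t+1}\le g\Big(\Delta+Q_t+\sum_{k=0}^{t-1}2BK^{2k+2}g^k\,Q_{t-k}\Big).$$
Let $H=8BK^2g=K^{O(1)}$. If $Q_s\le\Delta H^s$ for all $s\le t$, the right side is at most $g(2+4BK^2)\Delta H^t\le\Delta H^{t+1}$. Hence $Q_t\le\Delta H^t$ for all $t$, and $H^T=D^{O(1)}K^{O(K^{16})}$.

To decide whether $v\in C$, compute $y_T$ on the clouds of $v$ and its neighbors. To compute $x_e$, run the above procedure at both ends of each of the $N$ links over $e$, in each round. Either task multiplies the cost by $D^{O(1)}$. ∎

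### 4.4 Correctness of Algorithm 1

Write $Y_t(v)=\mathbf E_v\,y_t$ and $\mathcal Y=\sum_vY(v)$. We use three basic facts.

- **(F1)** We have $Y_{t+1}(v)=Y_t(v)+\mathbf E_v\,z_t$, because $W$ preserves means. In particular, $Y_t(v)$ is nondecreasing in $t$.
- **(F2)** All values of $y_t$ and $y_t+z_t$ lie in $[0,1+1/K]$. This follows by induction, since $z_t\le1/K$ and $z_t(c)=0$ when $y_t(c)\ge1$.
- **(F3)** If $y_t(c)\ge1$, then $P_{t,t}(c)=\emptyset$. Indeed, $\pi_{t,t}(c)\ge T>t$, so the threshold in test $(t,t)$ is below one.

Define the *true price* $F_t(v)=f(Y_t(v))$ and the *demands*
$$d_t(uv)=\min\Big\{1,\ \frac{K^{t-F_t(u)-F_t(v)}}{D}\Big\},\qquad d_t(v)=\sum_{e\ni v}d_t(e).$$
The analysis tracks two totals:
$$Z=\mathcal Y+\sum_{t<T}\sum_v d_t(v),\qquad \Gamma=\frac1N\sum_{t<T}\ \sum_{c\text{ crowded in round }t}\big(B+|P_{t,t}(c)|\big).$$

**Lemma 6.** We have $Z\le K^{15}(\mathcal Y+\nu)$ and $\Gamma\le K^{-5}Z$.

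We derive Lemma 5 from this bound and then prove the bound.

*Proof of Lemma 5.* By (F3), every uncrowded copy has $z_t(c)=K^{-11}|P_{t,t}(c)|$. Links fire only at uncrowded copies, so
$$\sum_{e\ni v}x_e\le Y(v)\le1+1/K.$$
Thus $x/(1+1/K)$ is a fractional matching, and $|x|\le(1+1/K)\nu$.

A crowded copy has $z_t(c)\le K^{-11}B$. A link of $P_{t,t}$ at an uncrowded copy fires unless its other end is crowded. Summing all increments and applying Lemma 6 gives
$$\mathcal Y\le2|x|+K^{-11}\Gamma\le2|x|+\frac{\mathcal Y+\nu}{K}.\tag{1}$$
It follows that $\mathcal Y\le(2+6/K)\nu$, and so
$$|S|\le\frac{\mathcal Y}{1-1/K}\le(2+9/K)\nu.$$

Suppose $e$ has no endpoint in $S$. Both endpoints have true price at most $K^{12}$ throughout, so $d_t(e)=1$ whenever $t\ge\log_KD+2K^{12}$. There are at least $K^{16}$ such rounds. Hence each vertex of $C\setminus S$ contributes at least $K^{16}$ to $Z$, and
$$|C\setminus S|\le K^{-16}Z\le\frac{\mathcal Y+\nu}{K}\le\frac{4\nu}{K}.$$
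The set $C$ is a cover by construction, and $|C|\le(2+13/K)\nu$.

Finally, $\nu\le|C|\le\mathcal Y/(1-1/K)+4\nu/K$. As $K\ge100$, this gives $\mathcal Y\ge0.95\nu$. Then (1) gives $2|x|\ge0.93\nu$, so $|x|/(1+1/K)\ge\nu/3$. ∎

To prove Lemma 6, we compare the sets $P_{s,t}$ with two threshold sets defined by the true prices. Over an edge $uv$:

- $L_t$ contains the links of rank at most $K^{t-F_t(u)-F_t(v)-1}$;
- $U_{s,t}$ contains the links of rank at most $K^{t-F_s(u)-F_s(v)+1}$.

The density of $U_{s,t}$ at $v$ is at most $K^{t-s+1}d_s(v)$. The density $\ell_t(v)$ of $L_t$ at $v$ satisfies
$$\frac{d_t(v)}{K}-\frac{\deg(v)}{D}\le\ell_t(v)\le d_t(v).\tag{2}$$
The subtracted term comes from rounding each threshold down to an integer.

In round $t$, call a link *missing* if it lies in $L_t\setminus P_{t,t}$. Call it *extra* if it lies in $P_{s,t}\setminus U_{s,t}$ for some $s\le t$. Let $\mathrm{err}_t(v)$ be the density at $v$ of the links that are missing or extra in round $t$, and let $\mathrm{err}(v)=\sum_t\mathrm{err}_t(v)$.

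**Claim 7.** $\sum_v\mathrm{err}(v)\le K^{-40}Z$.

*Proof.* Call a copy $c$ of $v$ *$(s,t)$-wrong* if $|\pi_{s,t}(c)-F_s(v)|>1/2$. No copy is $(0,t)$-wrong.

Let $s\ge1$ and $k=t-s$. Then $W^ky_s=W^{k+1}(y_{s-1}+z_{s-1})$. On the cloud of $v$, the vector $y_{s-1}+z_{s-1}$ has mean $Y_s(v)\le Y(v)$ and entries in $[0,2]$. Its variance is therefore at most $2Y(v)$, and that of $W^ky_s$ is at most $2\lambda^{2(k+1)}Y(v)$.

At a wrong copy, $W^ky_s$ differs from its mean by more than $1/(4K^{22})$. By Chebyshev's inequality, the fraction of $(s,t)$-wrong copies of $v$ is at most
$$32K^{44}\lambda^{2(k+1)}Y(v)\le\eta^{2(k+1)}Y(v),\qquad\text{where }\eta=K^{-64}.$$
Now take a threshold set of density at most $m$ at $v$. By Observation 3 and $Y(v)\le2$, the number of its links at $(s,t)$-wrong copies of $v$ is at most
$$N\eta^{k+1}\sqrt{Y(v)(m^2+m)}\le2N\eta^{k+1}\big(m+Y(v)\big).\tag{3}$$

*Missing links.* True prices are nondecreasing, so a link of $L_t$ passes test $(s,t)$ unless one of its ends is $(s,t)$-wrong. Apply (3) to $L_t$ with $m=d_t(v)$, and sum over $v$ and $k$. The number of missing links in round $t$ is at most
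$$2NZ\sum_{k\ge0}\eta^{k+1}\le4\eta NZ.$$

*Extra links.* Take a link in $P_{s,t}\setminus U_{s,t}$, and let $r\le s$ be the first index for which it is outside $U_{r,t}$. It passes test $(r,t)$, so it has an $(r,t)$-wrong end. Hence $r\ge1$, and the link lies in $U_{r-1,t}$. Apply (3) to $U_{r-1,t}$ with $k=t-r$ and $m=K^{k+2}d_{r-1}(v)$. The number of extra links in round $t$ is at most
$$2NZ\sum_{k\ge0}\eta^{k+1}K^{k+2}\le4\eta K^2NZ.$$

Each link has two ends, so $\sum_v\mathrm{err}(v)\le16\eta K^2TZ\le K^{-40}Z$. ∎

Next we show that demand turns into load unless errors hide it.

**Claim 8.** If $\ell_t(v)\ge2\,\mathrm{err}_t(v)$, then $Y_{t+1}(v)-Y_t(v)\ge\frac18K^{-11}\min\{1,\ell_t(v)\}$.

*Proof.* Write $\ell=\ell_t(v)$, and assume $\ell>0$. Let $\varphi$ be the fraction of copies of $v$ with $P_{t,t}(c)\ne\emptyset$. By (F3), each of these copies has $z_t(c)\ge K^{-11}$. They carry all the links of $L_t$ at $v$ that are not missing. Observation 3 gives $\ell/2\le\sqrt{\varphi(\ell^2+\ell)}$, so
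$$\varphi\ge\frac{\ell}{4(\ell+1)}\ge\frac{\min\{1,\ell\}}8.$$
The claim follows from (F1). ∎

**Claim 9.** For all $v$ and $t<T$, we have $d_t(v)\le2K^2(1+\mathrm{err}(v))$.

*Proof.* We use induction on $t$, starting from $d_0(v)=\deg(v)/D\le1$. Demands grow by a factor of at most $K$ per round, so the step is immediate if $d_t(v)\le2K(1+\mathrm{err}(v))$.

Otherwise, (2) gives $\ell_t(v)\ge1+2\,\mathrm{err}(v)$. By Claim 8 and the slope of $f$, the true price of $v$ rises by at least $K/8\ge1$. Then no edge at $v$ increases its demand, and $d_{t+1}(v)\le d_t(v)$. ∎

*Proof of Lemma 6.* Call $v$ *good* if $\mathrm{err}(v)\le1$, and *bad* otherwise. By Claim 9, a good vertex has $d_t(v)\le4K^2$ in every round, and a bad vertex has $d_t(v)\le4K^2\,\mathrm{err}(v)$.

**Step 1: Total demand.** For good $v$ we have $\ell_t(v)\le4K^2\min\{1,\ell_t(v)\}$. Claim 8 then gives
$$\ell_t(v)\le2\,\mathrm{err}_t(v)+32K^{13}\big(Y_{t+1}(v)-Y_t(v)\big).$$
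Summing over $t$ and using (2) and $D\ge\Delta T$, we get
$$\sum_td_t(v)\le2K\,\mathrm{err}(v)+32K^{14}Y(v)+\frac{K\deg(v)}{\Delta}.$$
For bad $v$ we have $\sum_td_t(v)\le4K^{23}\,\mathrm{err}(v)$. By Claim 7 and $|E|\le\Delta\nu$,
$$Z\le4K^{-17}Z+33K^{14}\mathcal Y+2K\nu.$$
Since $K\ge100$, this implies $Z\le K^{15}(\mathcal Y+\nu)$.

**Step 2: Crowded copies.** Fix a round $t$ and a copy $c$. Let $u_s=|U_{s,t}(c)|$, and let $\xi$ be the number of extra links at $c$. Then $|P_{s,t}(c)|\le u_s+\xi$. Put
$$R_t(c)=\sum_{s\le t}\frac{u_s^2}{BK^{4(t-s)}}.$$
If $c$ is crowded, then either $\xi\ge1$ or some $u_s$ exceeds $BK^{2(t-s)}$. In both cases $B\le B\xi+R_t(c)$. Also, $u_t\le B+u_t^2/B\le B+R_t(c)$. So every crowded copy satisfies
$$B+|P_{t,t}(c)|\le2B+R_t(c)+\xi\le3B\xi+3R_t(c).\tag{4}$$

If $v$ is good, Observation 3 gives
$$\mathbf E_v\,u_s^2\le K^{2(t-s)+2}\,d_s(v)\big(d_s(v)+1\big)\le5K^{2(t-s)+4}\,d_s(v).$$
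Sum (4) over all rounds and use $\sum_{k\ge0}K^{-2k}\le2$. The contribution of $v$ to $\Gamma$ is at most
$$3B\,\mathrm{err}(v)+\frac{30K^4}{B}\sum_sd_s(v).$$

If $v$ is bad, its contribution in one round is at most
$$\mathbf E_v[B+u_t+\xi]\le B+Kd_t(v)+\mathrm{err}(v)\le3B\,\mathrm{err}(v).$$

Adding the contributions and applying Claim 7 gives
$$\Gamma\le3BT\cdot K^{-40}Z+30K^{-6}Z\le K^{-5}Z.\qquad∎$$

## 5 From Fractional to Integral Matchings

We round the fractional matching in Section 5.1 and improve the approximation ratio in Section 5.2.

### 5.1 Bipartite Graphs

**Lemma 10.** In a bipartite graph with known sides, a deterministic LCA finds a matching of size at least $\mu/8$ using $\Delta^{O(\log\log\Delta)}$ probes.

The basic step is the following version of the path technique of [HKP98, Fis17].

**Claim 11.** Let $\ell$ be a power of two. Consider a bipartite multigraph of maximum degree two with known sides, named vertices and ports. It has a matching with at least a $\frac12(1-12/\ell)$ fraction of its edges, in which membership of an edge can be decided by walking $O(\ell)$ steps from that edge.

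*Proof.* The components are paths and even cycles. In a component with at most $\ell$ edges, take the lexicographically first maximum matching. It has at least half of the edges.

In a longer component, start by directing every edge from the left side to the right side. A *run* is a maximal consistently directed segment, and a fully directed cycle counts as one run. Perform phases $j=1,\dots,\log\ell$. In phase $j$, whenever two runs meet head to head and at least one has fewer than $2^j$ edges, reverse the shorter one. Break ties by the ports at the meeting vertex. Each run has at most one head, so these pairs are disjoint.

We show by induction that after phase $j$, every run containing no end edge of a path has at least $2^j$ edges. This is clear for $j=0$ and for fully directed cycles. Any other such run is a union of old runs. Take one of them, together with the old run that its head meets. If both had at least $2^j$ edges, we are done. Otherwise the two were merged into the new run. Neither contains an end edge, so each had at least $2^{j-1}$ edges.

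A component with $m>\ell$ edges therefore ends with at most $m/\ell+2\le3m/\ell$ runs. Select the edges that point from left to right and are neither first nor last in their run. Directions alternate along a run, so the selected edges form a matching. A run with $r$ edges supplies at least $r/2-2$ of them, for a total of at least $\frac m2(1-12/\ell)$.

A run with at least $2^j$ edges is never reversed in phase $j$. So that phase looks only $O(2^j)$ steps away, and all phases together look $O(\ell)$ steps away. ∎

*Proof of Lemma 10.* Lemmas 4 and 5 with $\varepsilon=1/2$ give a fractional matching $x'$ of value at least $\nu/3$, at a cost of $\Delta^{O(1)}$ probes per edge. Let $L=\lceil\log(12\Delta)\rceil$. Replace each edge $e$ by $\lfloor2^Lx'_e\rfloor$ parallel *strands*. The number of strands is at least
$$2^L\nu/3-|E|\ge2^L\nu/4.$$

At *level* $i$, each vertex $v$ has slots $(v,j)$ for $0\le j<2^i$. Each surviving strand occupies one slot at each endpoint, and no slot holds two strands. A vertex has at most $2^L$ strands, so at level $L$ we can fill its slots in port order.

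To pass from level $i$ to level $i-1$, merge $(v,2j)$ and $(v,2j+1)$ into $(v,j)$. The strands now form a bipartite multigraph of maximum degree two on the slots, with ports given by the parity of the old slot. Keep the matching of Claim 11, taking $\ell$ to be the least power of two with $\ell\ge24L$.

At level $0$ each vertex has one slot, so the surviving strands form a matching of $G$. Its size is at least
$$\frac{2^L\nu}{4}\cdot2^{-L}\Big(1-\frac1{2L}\Big)^L\ge\frac\nu8\ge\frac\mu8.$$

Finding the occupant of a slot at level $L$ takes $\Delta^{O(1)}$ probes. At level $i-1$ it takes $O(\ell)$ such queries to level $i$. The total is $O(\ell)^L\cdot\Delta^{O(1)}=\Delta^{O(\log\log\Delta)}$. ∎

### 5.2 General Graphs

We will run LCAs on subgraphs defined by other LCAs. A probe to such a subgraph takes $O(\Delta)$ edge-membership queries, and the costs of nested calls multiply.

Suppose we apply Lemma 10 to a bipartite subgraph, delete the matched vertices, and repeat. Each repetition leaves at most $7/8$ of the previous matching number. So for any $\delta'>0$, $O(\log(1/\delta'))$ nested calls give a matching whose unmatched vertices span a subgraph with matching number at most $\delta'\mu(G)$. We call such a matching *$\delta'$-maximal*.

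Let $M$ be a matching of $G$, and let $\sigma:V\to\{0,\dots,2k-1\}$ be a labeling. A *$\sigma$-path* is an $M$-augmenting path $v_0,\dots,v_{2j+1}$ with $\sigma(v_i)=i$ for all $i$. Let $p_\sigma$ be the maximum number of vertex-disjoint $\sigma$-paths.

**Lemma 12.** For every $\delta\in(0,1)$, a deterministic LCA finds a family $\mathcal P_\sigma$ of at least $(p_\sigma-\delta\mu)/(2k)$ vertex-disjoint $\sigma$-paths. It makes $\Delta^{O_{k,\delta}(\log\log\Delta)}$ queries to $G$, $M$ and $\sigma$.

*Proof.* Put $R=\lceil8k/\delta\rceil$ and $\delta'=\delta/(2R)$. Call a vertex *free* if $M$ does not match it. Initially, each free vertex of label $0$ forms an *active* path. The last vertex of an active path is its *tip*. A vertex of odd label $i$ is *available* if it has not been visited and is either free or matched to a vertex of label $i+1$.

In each of $R$ rounds, form the bipartite subgraph that joins each tip to its available neighbors with the next label. Compute a $\delta'$-maximal matching in it, and update each active path as follows.

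- If its tip is paired with a free vertex, mark that vertex visited and append it. The path is now *complete* and no longer active.
- If its tip is paired with a vertex that is not free, mark that vertex visited and append it and its $M$-mate.
- If its tip is unpaired, *retire* the tip by removing it and its $M$-mate from the path. A one-vertex path disappears.

The paths stay disjoint. An odd vertex is visited at most once, and an even vertex of positive label is reached only through its mate. Let $\mathcal P_\sigma$ be the family of complete paths.

Each edge of $M$ is appended at most once and removed at most once. A path that is active at the end has made one such move in every round. Hence at most $2\mu/R$ paths remain active.

Call an edge *missed* in a round if it belongs to that round's subgraph and both its ends are left unpaired. Consider a $\sigma$-path $v_0,\dots,v_{2j+1}$ that avoids all complete paths and all paths active at the end. We claim that it contains a missed edge.

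Suppose not. The vertex $v_0$ was retired. If $v_{2i}$ was retired in some round, then $v_{2i+1}$ had been visited by the end of that round, since otherwise their edge was missed. A visited free vertex lies on a complete path, so $v_{2i+1}$ is not free. It lies on none of the final paths, so it was removed when its mate $v_{2i+2}$ was retired. By induction $v_{2j+1}$ is not free, which is a contradiction.

Disjoint $\sigma$-paths can contain at most $\delta'\mu$ edges missed in any one round, because those edges form a matching among the unpaired vertices. Every complete or active path has at most $2k$ vertices. Therefore
$$p_\sigma\le2k\Big(|\mathcal P_\sigma|+\frac{2\mu}R\Big)+R\delta'\mu\le2k|\mathcal P_\sigma|+\delta\mu.$$

The state of a vertex after a round is determined by $O(k\Delta)$ queries to the previous states, the round's matching, $M$ and $\sigma$. The calls to Lemma 10 are nested to depth $O(R\log(1/\delta'))=O_{k,\delta}(1)$, which gives the query bound. ∎

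*Proof of Theorem 2.* Let $k=\lceil2/\varepsilon\rceil$ and $\rho=(2k)^{-2k}$.

**Step 1: A short list of labelings.** Apply Proposition 2 to the power graph $G^{2k}$. This gives a coloring with $\chi=\Delta^{O(k)}$ colors in which vertices within distance $2k$ have different colors. Each color query costs $\Delta^{O(k)}\log^* n$ probes.

There is a list $\Sigma$ of $O_k(\log\Delta)$ maps from colors to $\{0,\dots,2k-1\}$ with the following property. For every sequence $c_0,\dots,c_j$ of at most $2k$ distinct colors, at least a $\rho/2$ fraction of the maps send each $c_i$ to $i$. Indeed, by a Chernoff bound, a random list fails for a given sequence with probability at most $e^{-\rho|\Sigma|/8}$, and there are at most $2k\chi^{2k}$ sequences. Use the lexicographically first such list, which can be found without probes. Through the coloring, each map in $\Sigma$ is a labeling of $V$.

**Step 2: One improvement.** Suppose $|M|<(1-\varepsilon)\mu$. The symmetric difference of $M$ with a maximum matching contains more than $\varepsilon\mu$ disjoint augmenting paths. At most $|M|/k\le\varepsilon\mu/2$ of them use $k$ or more edges of $M$. Each of the others has at most $2k$ vertices, all of different colors. By averaging, some $\sigma\in\Sigma$ has $p_\sigma\ge\rho\varepsilon\mu/4$.

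Apply Lemma 12 separately to every $\sigma\in\Sigma$, with $\delta=\rho\varepsilon/8$. One of the resulting families has at least $\rho\varepsilon\mu/(16k)$ paths. Go through the families in order, keeping each path that avoids all paths kept earlier. A kept path meets at most $2k$ paths of any one family, so at least $\rho\varepsilon\mu/(32k^2)$ paths are kept. Augment $M$ along all of them.

To find the kept path through $v$ among the first $s$ families, query the $s$-th family at $v$. Then make at most $2k$ recursive queries about the first $s-1$ families. This takes $(2k)^{O(|\Sigma|)}=\Delta^{O_k(1)}$ queries to the families. One query to the new matching therefore costs $\Delta^{O_\varepsilon(\log\log\Delta)}$ queries to $G$, $M$ and the coloring.

**Step 3: Iteration.** Start from the empty matching and perform $\lceil32k^2/(\rho\varepsilon)\rceil$ improvements. No improvement shrinks the matching, so by Step 2 the final size is at least $(1-\varepsilon)\mu$.

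The improvements are nested to depth $O_\varepsilon(1)$. In total they make $\Delta^{O_\varepsilon(\log\log\Delta)}$ queries to $G$ and to the one fixed coloring. Thus the factor $\log^* n$ is paid only once, and the probe bound follows. ∎
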